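# Laver Indestructibility Refutes Level by Level Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove in ZFC that if there is a Laver indestructible supercompact cardinal, then level by level equivalence between strong compactness and supercompactness fails. This answers a question of Apter and Hamkins. Indestructibility under $\theta$-directed closed forcing for a single $\theta$, however large, is enough. The proof forces a strongly compact measure of any prescribed degree into $L(\mathcal P(\theta^+))$, where no $\theta^+$ supercompactness measure can lie.

## §0 Introduction and Preliminaries

A normal measure over $P_\kappa(\lambda)$ never belongs to its own ultrapower, although that ultrapower contains every subset of $\lambda$. Such a measure therefore cannot be constructed from $\mathcal P(\lambda)$. The argument does not apply to a measure which is merely fine, since its ultrapower may omit subsets of $\lambda$. One can thus ask whether the $\lambda$ strong compactness of $\kappa$ can be recovered from $\mathcal P(\lambda)$ alone.

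This question bears on how closely the two notions can agree.> *Level by level equivalence* is the statement that for all regular $\gamma\le\eta$, $\gamma$ is $\eta$ strongly compact iff $\gamma$ is $\eta$ supercompact, unless $\gamma$ is a measurable limit of $\eta$ strongly compact cardinals.

The exception is made necessary by a theorem of Menas [Me]. Apter and Shelah [AS1] showed that level by level equivalence is consistent with supercompact cardinals. Goldberg [G] derived it, for successor $\eta$, from the Ultrapower Axiom.

In [AS2], Apter and Shelah showed that Menas' theorem is optimal. Their proof combines the method of [AS1] with Laver's theorem [L] that a supercompact cardinal $\kappa$ can be made *indestructible*, i.e., supercompact after any $\kappa$-directed closed forcing. Apter and Hamkins [AH] asked whether the conclusions of [AS1] and [L] can hold in one model. They obtained the following partial answer.

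**Theorem (Apter–Hamkins).** *If $\kappa$ is an indestructible supercompact cardinal and level by level equivalence holds below $\kappa$, then no cardinal $\lambda>\kappa$ is $2^\lambda$ supercompact.*

When there are no large cardinals above $\kappa$, the known results pointed toward a positive answer. It is shown in [AH] that level by level equivalence is compatible with indestructibility under all stratified forcing, and that full indestructibility is compatible with equivalence almost everywhere. Further compatibility theorems appear in [A1], [A2], and [A3].

We show that the answer is no, with no assumption about the cardinals above $\kappa$. For $\theta$ regular, call a partial ordering *$\theta$-tame* if it is $\theta$-directed closed and adds no new $\theta$ sequences of ordinals. Our results are the following.

**Theorem 1.** *Suppose $V\models$ "ZFC + $\kappa\le\theta<\lambda$ are cardinals with $\theta$ regular + $\kappa$ is $\theta$ supercompact + $\kappa$ is $\lambda$ strongly compact after any $\theta$-tame forcing". Then some $\theta$-tame generic extension $V[G]$ satisfies "$2^\theta=\theta^+$ + $L(\mathcal P(\theta^+))$ is a model of ZFC which contains $\mathcal P(\lambda)$ and a $\kappa$-complete, fine ultrafilter over $P_\kappa(\lambda)$". If $2^\theta=\theta^+$ in $V$, the extension preserves cardinals and cofinalities.*

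**Theorem 2.** *Suppose $V\models$ "ZFC + $\kappa\le\theta$ are regular + $\kappa$ is $\theta^+$ supercompact after any $\theta$-tame forcing". Then for every $\beta<\kappa$, there are regular cardinals $\gamma<\eta$ in $(\beta,\kappa)$ so that $\gamma$ is $\eta$ strongly compact, $\gamma$ is not $\eta$ supercompact, and no cardinal in $(\beta,\gamma)$ is $\eta$ strongly compact. In particular, level by level equivalence fails below $\kappa$.*

**Theorem 3.** *Suppose $V\models$ "ZFC + $\kappa$ is an indestructible supercompact cardinal". Then*
$$\{\delta<\kappa:\delta\text{ is }\delta^{+\delta}\text{ strongly compact but not }\delta^+\text{ supercompact}\}$$
*is stationary in $\kappa$.*

The case $\theta=\kappa$ of Theorem 2 answers the question of [AH]. The general case says more: under level by level equivalence, every supercompact cardinal is destroyed by forcing which is as highly directed closed as one likes. Theorem 3 shows that indestructibility produces wide gaps between the two degrees of compactness. Both results rest on Theorem 1, in whose model $\kappa$ is $\lambda$ strongly compact in *every* inner model containing $\mathcal P(\theta^+)$.

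Several ideas in the proof come from earlier work.

- The use of a forcing whose effect is erased by a further forcing follows [AS1] and [AS2].
- Coding by unique branches through trees is in the spirit of [FH].
- Composing an embedding with a second ultrapower in order to retain strong compactness is due to Magidor (see [AH]).
- Forcing with the image of a partial ordering under an ultrapower embedding goes back to Woodin (see [C]). Related constructions, in which a generic object exists only for an ultrapower, appear in [RYY].

The new point is that these devices allow a forcing to code the very name from which a measure in its extension is computed.

Section 1 introduces three partial orderings and establishes their properties. Theorem 1 is proved in Section 2, and Theorems 2 and 3 are proved in Section 3. Section 4 discusses the sharpness of the results.

Our notation is that of [AS2]. In particular, $q\ge p$ means that $q$ is the stronger condition. A partial ordering is $\theta$-directed closed if each directed subset of size less than $\theta$ has an upper bound. $\mathrm{Add}(\mu,\chi)$ adds $\chi$ Cohen subsets to $\mu$.

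Every $\theta^+$-directed closed partial ordering is $\theta$-tame, and a finite iteration of $\theta$-tame partial orderings is $\theta$-tame. Such forcing preserves $\theta^+$. If $\kappa\le\theta$ is inaccessible, it changes neither $V_\kappa$ nor any $P_\kappa(\lambda)$.

For an ordinal $\lambda\ge\kappa>\omega$, we call $\kappa$ $\lambda$ strongly compact if $P_\kappa(\lambda)$ carries a $\kappa$-complete, fine ultrafilter. A *normal measure* is such an ultrafilter which is also normal. We use Solovay's theorem that $\theta^{<\kappa}=\theta$ if $\theta\ge\kappa$ is regular and $\kappa$ is $\theta$ strongly compact. For this and other background, see [Ka].

## §1 The Forcing Conditions

Throughout this section, $\kappa\le\theta$ are regular, $\mu=\theta^+=2^\theta$, and $D$ is a normal measure over $J=P_\kappa(\theta)$. Since $|J|=\theta$, $D$ remains a normal measure in any extension with no new $\theta$ sequences of ordinals. Fix a list $\langle z_i:i<\theta\rangle$ of $J$ in which each element appears unboundedly often. Let $I$ be the set of all functions $x:\mu\to2$ in the ground model $V$.

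A *node* is a function $u:\alpha\to2\times\mu$, where $\alpha<\mu$ is its *length*. There are $\mu$ nodes. A node is *critical* if its length has cofinality $\theta$. It lies *over* $x\in I$ if the first coordinate of $u(\beta)$ is $x(\beta)$ for every $\beta\in\operatorname{dom}(u)$.

Our first partial ordering $P^0$ consists of the functions from a set of at most $\theta$ critical nodes into $\{0,1\}$, ordered by inclusion. It is $\mu$-directed closed and has size $\mu$. If $F$ is the generic function, let
$$T=\{u:u\text{ is a node and }F(v)=1\text{ for every critical }v\subseteq u\}.$$
Let $T_x$ be the set of nodes of $T$ lying over $x$. Each $u\in T_x$ has $\mu$ immediate successors in $T_x$. The union of a chain of fewer than $\theta$ elements of $T_x$ is again in $T_x$. A *branch* of $T$ is a function $b:\mu\to2\times\mu$ all of whose proper initial segments are in $T$.

The other two partial orderings are defined in $V[F]$.

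- $P^1$ consists of the functions $p$ so that $\operatorname{dom}(p)\subseteq I$, $|\operatorname{dom}(p)|\le\theta$, and $p(x)\in T_x$ for each $x\in\operatorname{dom}(p)$. We let $p\le p'$ iff $\operatorname{dom}(p)\subseteq\operatorname{dom}(p')$ and $p(x)\subseteq p'(x)$ for each $x\in\operatorname{dom}(p)$.
- $P^2$ consists of the sequences $q=\langle q_z:z\in J\rangle$ of elements of $P^1$. We let $q\le q'$ iff $\{z:q_z\le q'_z\}\in D$.

Let $H$ be $V[F]$-generic over $P^2$, and write $V_1=V[F][H]$. For $Z\subseteq I$ in $V_1$, let $P^1|Z=\{p\in P^1:\operatorname{dom}(p)\subseteq Z\}$.

The intuition is as follows. Forcing with $P^1|Z$ codes $Z$, since the branches of $T$ then lie over exactly the members of $Z$. Forcing with all of $P^1$ codes nothing. Although $H$ adds no branch to $T$, it supplies the missing branches in the ultrapower by $D$. The basic fact about $P^2$ is that changing a single coordinate $q_z$ produces an equivalent condition.

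All conditions of $P^1$ and $P^2$ belong to $V$. Call $r=\langle f,q,p\rangle\in V$ a *triple* if $f\in P^0$ and $f\Vdash$ "$q\in\dot P^2$ and $p\in\dot P^1$". Note that $f\Vdash$ "$u\in\dot T$" iff $f(v)=1$ for every critical $v\subseteq u$. The triples are dense in
$$R=P^0*(\dot P^2\times\dot P^1).$$
The *nodes of $r$* are the values of $p$ and of the $q_z$. There are at most $\theta$ of them.

Write $r\sqsubseteq r'$ if $f\subseteq f'$, $p\le p'$, and $q_z\le q'_z$ for *every* $z\in J$. Call $r$ *flat of height $\alpha$* if all nodes of $r$ have length $\alpha$ and all members of $\operatorname{dom}(f)$ have length at most $\alpha$. A *flat sequence* is a $\sqsubseteq$-increasing sequence of flat triples $r^i=\langle f^i,q^i,p^i\rangle$ with strictly increasing heights $\alpha_i$.

**Lemma 1.**

(a) *For any triple $r$ and all sufficiently large $\alpha<\mu$, there is a flat $r'\sqsupseteq r$ of height $\alpha$ with $\operatorname{dom}(p')=\operatorname{dom}(p)$.*

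(b) *If $r\le r'$ are triples and $z\in J$, then $q'$ can be changed on a set of $D$-measure zero so that $r\sqsubseteq r'$ and $q'_z=q_z$.*

(c) *Let $\langle r^i:i<\nu\rangle$ be a flat sequence, where $\nu\le\theta$ is a limit ordinal. Let $\alpha=\sup_{i<\nu}\alpha_i$, and let $f,q,p$ be the coordinatewise unions.*

- *If $\nu<\theta$, then $\langle f,q,p\rangle$ is a flat triple of height $\alpha$.*
- *If $\nu=\theta$, we obtain a triple by extending $f$ to give the value $1$ to all nodes of $q$ and $p$. We may in addition give the value $0$ to any other node of length $\alpha$.*

**Proof of Lemma 1:** For (a), let $\alpha$ exceed the lengths of the nodes of $r$ and of the members of $\operatorname{dom}(f)$. Choose $\zeta<\mu$ which is not the second coordinate of any value of a member of $\operatorname{dom}(f)$. Extend each $p(x)$ and each $q_z(x)$ to length $\alpha$, using the value $\langle x(\beta),\zeta\rangle$ at each new argument $\beta$. None of the new initial segments is in $\operatorname{dom}(f)$. We can therefore extend $f$ by giving the value $1$ to those which are critical.

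For (b), replace $q'_y$ by $q_y$ whenever $y=z$ or $q_y\not\le q'_y$.

For (c), every node of $q$ or $p$ has length $\alpha$, and $f$ gives the value $1$ to its critical proper initial segments. Every member of $\operatorname{dom}(f)$ has length less than $\alpha$. If $\nu<\theta$, no node of length $\alpha$ is critical. If $\nu=\theta$, all of them are critical, and $f$ is undefined at each. □ Lemma 1

When we build a flat sequence of length $\theta$, we describe only the successor steps. The first step uses Lemma 1(a), and the limit steps use Lemma 1(c).

**Lemma 2.** *$R$ adds no new $\theta$ sequences of ordinals. The partial orderings $P^0$ in $V$, $P^2$ in $V[F]$, and $P^1|Z$ in $V_1$, for any $Z\subseteq I$ in $V_1$, are $\theta$-tame and $\mu^+$-c.c.*

**Proof of Lemma 2:** Given a triple and a name for a $\theta$ sequence of ordinals, use Lemma 1 to build a flat sequence above the triple so that $r^{i+1}$ decides the $i$th term. The upper bound from Lemma 1(c) decides the whole sequence. Thus $R$ adds no $\theta$ sequences.

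It follows that in $V_1$, $P^1$ is the product of $P^1|Z$ and $P^1|(I-Z)$. It also follows that none of the partial orderings in the lemma adds a $\theta$ sequence.

The coordinatewise union of fewer than $\theta$ pairwise compatible elements of $P^1$ is a condition. Hence $P^1|Z$ is $\theta$-directed closed.

Let $\{q^i:i<\nu\}\subseteq P^2$ be directed, with $\nu<\theta$. By the normality of $D$, for almost all $z$ the conditions $q^i_z$ with $i\in z\cap\nu$ are pairwise compatible. For such $z$, let $q_z$ be their coordinatewise union, and let $q_z=\emptyset$ otherwise. By fineness, $q\ge q^i$ for every $i<\nu$.

Finally, $\mu^\theta=\mu$ in all of these models, and there are only $\mu$ nodes. The chain conditions follow from the $\Delta$-system lemma. For $P^1$ we apply it to the sets $\operatorname{dom}(p)$, and for $P^2$ to the sets $\{\langle z,x\rangle:x\in\operatorname{dom}(q_z)\}$. □ Lemma 2

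We now verify that $P^1|Z$ codes both $Z$ and its own generic object.

**Lemma 3.** *Let $Z\subseteq I$ be in $V_1$, and let $g$ be $V_1$-generic over $P^1|Z$. For $x\in Z$, let $b_x=\bigcup\{p(x):p\in g,\ x\in\operatorname{dom}(p)\}$. Then the branches of $T$ in $V_1[g]$ are exactly the $b_x$ for $x\in Z$.*

**Proof of Lemma 3:** Assume first that $Z=I$, so that $V_1[g]$ is an extension of $V$ by $R$. Any $x$ can be added to the domain of a condition, so by Lemma 1(a), each $b_x$ is a branch.

Suppose some triple forces that $\dot b$ is a branch different from every $\dot b_x$. Above this triple, we build a flat sequence $\langle r^i:i<\theta\rangle$ together with nodes $v_i$.

Let $r^i$ be given. In any generic extension containing $r^i$, $\mu$ is regular. There is hence some $\beta\in(\alpha_i,\mu)$ so that $b\restriction\beta\ne b_x\restriction\beta$ for all $x\in\operatorname{dom}(p^i)$. Since flat triples of large height are dense, we can find a triple $r'\ge r^i$ and a node $v_i$ of length greater than $\alpha_i$ so that:

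1. $r'\Vdash$ "$v_i\subseteq\dot b$".
2. For every $x\in\operatorname{dom}(p^i)$, $p'(x)$ is incomparable with $v_i$.

By Lemma 1(b), we may assume that $r^i\sqsubseteq r'$ and $q'_{z_i}=q^i_{z_i}$. Every node of $q'_{z_i}$ then has length $\alpha_i$. Replace each $q'_{z_i}(x)$ by an immediate successor over $x$ whose last value is not $v_i(\alpha_i)$. The result is a triple equivalent to $r'$, so it still satisfies 1 and 2. Let $r^{i+1}$ be a flat $\sqsubseteq$-extension of it whose height exceeds the length of $v_i$.

Let $\alpha,f,q,p$ be as in Lemma 1(c), and let $v=\bigcup_{i<\theta}v_i$. This is a node of length $\alpha$. By 2, it differs from every $p(x)$. If $x\in\operatorname{dom}(q_z)$, choose $i$ so that $z_i=z$ and $x\in\operatorname{dom}(q^i_z)$. Then $q_z(x)$ and $v$ differ at $\alpha_i$.

By Lemma 1(c), our sequence has an upper bound which gives $v$ the value $0$. This condition forces both "$v\subseteq\dot b$" and "$v\notin\dot T$", a contradiction.

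For arbitrary $Z$, force further with $P^1|(I-Z)$. By the case just proved, every branch in $V_1[g]$ is some $b_x$ with $x\in I$. If $x\notin Z$, then $b_x$ is $V_1[g]$-generic over the splitting tree $T_x$, so $b_x\notin V_1[g]$. □ Lemma 3

Given $Z\subseteq I$, $p\in P^1|Z$, and $s\in P^1$, let
$$p\sqcup s=p\cup(s\restriction(I-Z)).$$
The next lemma says that in the ultrapower by $D$, $H$ completes any generic object for $P^1|Z$ to one for $P^1$. It is essential that both $Z$ and the dense set may depend on $H$.

**Lemma 4.** *In $V_1$, let $Z\subseteq I$, and let $E\subseteq P^1$ be dense open. Then*
$$\{p\in P^1|Z:\exists q\in H\ \forall z\in J\,[\,p\sqcup q_z\in E\,]\}$$
*is dense in $P^1|Z$.*

**Proof of Lemma 4:** Work in $V$, with $P^0*\dot P^2$-names $\dot Z$ and $\dot E$. Let $\langle\bar f,\bar q\rangle$ force that $\bar p\in\dot P^1|\dot Z$ and that $\dot E$ is dense open. By genericity, it suffices to find $\langle f,q\rangle\ge\langle\bar f,\bar q\rangle$ and $p\ge\bar p$ so that
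$$\langle f,q\rangle\Vdash\text{“}p\in\dot P^1|\dot Z\text{ and }\forall z\in J\,[\,p\sqcup q_z\in\dot E\,]\text{”}.$$

Membership in $P^1$ depends only on $F$, so $\langle\bar f,\bar q,\bar p\rangle$ is a triple. Above it, we build a flat sequence $\langle r^i:i<\theta\rangle$ so that $\langle f^i,q^i\rangle\Vdash$ "$\operatorname{dom}(p^i)\subseteq\dot Z$". This requirement is maintained at limit steps.

Let $r^i$ be given, and put $z=z_i$. By Lemma 2, there are $\langle f',q'\rangle\ge\langle f^i,q^i\rangle$ and $e,a\in V$ so that $\langle f',q'\rangle$ forces
$$e\in\dot E,\qquad e\ge p^i\sqcup q^i_z,\qquad \dot Z\cap(\operatorname{dom}(e)\cup\operatorname{dom}(q^i_z))=a.$$
By Lemma 1(b), we may assume that $r^i\sqsubseteq\langle f',q',p^i\rangle$. Define
$$p'=e\restriction a,\qquad q''_z=(q^i_z\restriction a)\cup(e\restriction(I-a)),\qquad q''_y=q'_y\ \text{ for }y\ne z.$$

Since $f'\Vdash$ "$e\in\dot P^1$", $\langle f',q'',p'\rangle$ is a triple. The choice of $e$ and $a$ gives $p'\ge p^i$ and $q''_z\ge q^i_z$, so this triple is a $\sqsubseteq$-extension of $r^i$. As $q''$ is equivalent to $q'$, the condition $\langle f',q''\rangle$ forces that $\operatorname{dom}(p')\subseteq\dot Z$ and that $p'\sqcup q''_z=e\in\dot E$. Let $r^{i+1}$ be a flat $\sqsubseteq$-extension of $\langle f',q'',p'\rangle$ of height greater than $\alpha_i$, as in Lemma 1(a).

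Every $z\in J$ is treated at some step, and $\dot E$ is forced to be open. The upper bound $\langle f,q,p\rangle$ given by Lemma 1(c) is therefore as required. □ Lemma 4

## §2 The Proof of Theorem 1

Let $\kappa,\theta,\lambda$ be as in Theorem 1, and let $\mu=\theta^+$. First force with $\mathrm{Add}(\mu,1)$, which makes $2^\theta=\mu$. In this extension, let $\rho=|P_\kappa(\lambda)|\ge\mu$ and $\chi=2^\rho$, and force with $\mathrm{Add}(\mu,\chi)$. Call the resulting model $V_0$. In $V_0$, $\kappa$ is $\theta$ supercompact, and
$$2^\theta=\mu,\qquad 2^\mu=2^\rho=\chi.$$

We apply Section 1 with $V_0$ as the ground model. Thus $|I|=\chi$ and $V_1=V_0[F][H]$. By Lemma 2, $V_0$ and $V_1$ have the same cardinals. Since $P^0*\dot P^2$ is $\mu^+$-c.c. and has a dense subset of size $\chi$, $2^\rho=\chi$ still holds in $V_1$.

Any extension of $V_1$ by $P^1$ is a $\theta$-tame extension of $V$. By hypothesis, we can therefore fix in $V_1$ a name $\dot W$ so that
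$$\Vdash_{P^1}\text{“}\dot W\text{ is a }\kappa\text{-complete, fine ultrafilter over }P_\kappa(\lambda)\text{”}.$$
Since $\dot W$ is a name for the *full* product, it is chosen before $Z$. This is what allows $Z$ to code it.

Work in $V_1$. Let $\mathcal S$ be the set of nice $P^1$-names for subsets of $P_\kappa(\lambda)$. By the chain condition, $|\mathcal S|\le(\chi^\mu)^\rho=\chi$. Let $\lhd$ well-order $\mathcal S$, and let
$$\Phi=\{\langle p,\tau\rangle\in P^1\times\mathcal S:p\Vdash\text{“}\tau\in\dot W\text{”}\},\qquad A=\langle P^1,H,D,\mathcal S,\lhd,\Phi\rangle.$$
The transitive closure $Y$ of $\{A\}$ has size $\chi$, so there is an injection $\pi:Y\to I$. For $x,y\in I$, let $x\oplus y\in I$ copy $x$ onto the even ordinals and $y$ onto the odd ordinals. Define
$$Z=\{\pi(a)\oplus\pi(b):a\in b\in Y\}.$$
Any inner model of ZF containing $Z$ contains a relation isomorphic to $\langle Y,\in\rangle$. By the Mostowski collapse, it contains $A$.

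Let $g$ be $V_1$-generic over $P^1|Z$. Our final model is $V[G]=V_1[g]$. By Lemma 2, it is a $\theta$-tame extension of $V$ in which $2^\theta=\mu$. If $2^\theta=\mu$ in $V$, then each step of the construction is $\mu^+$-c.c., so cardinals and cofinalities are preserved.

Say that a sentence $\varphi$ of the forcing language for $P^1$ over $V_1$ *holds in the limit* if there are $p\in g$ and $q\in H$ so that
$$\{z\in J:p\sqcup q_z\Vdash_{P^1}\varphi\}\in D.$$
Let $\mathcal S_Z$ consist of those names in $\mathcal S$ which mention only conditions in $P^1|Z$. Every subset of $P_\kappa(\lambda)$ in $V[G]$ is $\tau^g$ for some $\tau\in\mathcal S_Z$. Define
$$U=\{\tau^g:\tau\in\mathcal S_Z\text{ and “}\tau\in\dot W\text{” holds in the limit}\}.$$

**Lemma 5.** *$V[G]\models$ "$U$ is a $\kappa$-complete, fine ultrafilter over $P_\kappa(\lambda)$".*

**Proof of Lemma 5:** We use three facts.

1. The sentences which hold in the limit are closed under finite conjunctions and under implications forced by the trivial condition, and they include no contradiction. This is because $g$, $H$, and $D$ are filters.
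2. A sentence forced by some $p\in g$ holds in the limit, since $p\sqcup q_z\ge p$. As $P^1|Z$ is a factor of $P^1$, this applies to every $\Delta_0$ statement about $P^1|Z$-names which is true in $V_1[g]$.
3. Suppose $\nu<\kappa$, $\langle\varphi_i:i<\nu\rangle\in V_1$, and the set $E$ of conditions forcing some $\varphi_i$ is dense in $P^1$. Then some $\varphi_i$ holds in the limit.

To see 3, use Lemma 4 to find $p\in g$ and $q\in H$ with $p\sqcup q_z\in E$ for all $z$. Then apply the $\kappa$-completeness of $D$.

By 1 and 2, whether "$\tau\in\dot W$" holds in the limit depends only on $\tau^g$, for $\tau\in\mathcal S_Z$. The same two facts show that $U$ is a proper filter and that it contains $\{y\in P_\kappa(\lambda):\alpha\in y\}$ for each $\alpha<\lambda$.

Now let $\langle X_i:i<\nu\rangle\in V[G]$ be a partition of $P_\kappa(\lambda)$, with $\nu<\kappa$. Choose a sequence $\langle\tau_i:i<\nu\rangle\in V_1$ of names from $\mathcal S_Z$ with $\tau_i^g=X_i$. Let $\varphi_i$ be the sentence
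$$\text{“if }\textstyle\bigcup_{k<\nu}\tau_k=P_\kappa(\lambda)\text{, then }\tau_i\in\dot W\text{”}.$$
Since $\dot W$ is forced to be a $\kappa$-complete ultrafilter, 3 applies, and some $\varphi_i$ holds in the limit. Its hypothesis holds in the limit by 2. Hence $X_i\in U$ by 1.

A proper filter containing a piece of every such partition is a $\kappa$-complete ultrafilter. □ Lemma 5

**Lemma 6.** *Let $N=L(\mathcal P(\mu))^{V[G]}$. Then $U\in N$, $\mathcal P(\lambda)^{V[G]}\subseteq N$, and $N\models$ ZFC.*

**Proof of Lemma 6:** The tree $T$ is coded by a subset of $\mu$, as is each of its branches. Thus $T\in N$, and $N$ computes the set of branches of $T$ correctly. By Lemma 3, this set is $\{b_x:x\in Z\}$.

Each $x$ is the sequence of first coordinates of $b_x$. Hence $Z$ and $\langle b_x:x\in Z\rangle$ are in $N$, and so $A\in N$.

A condition compatible with every member of $g$ belongs to $g$. Therefore
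$$g=\{p\in P^1:\operatorname{dom}(p)\subseteq Z\text{ and }p(x)\subseteq b_x\text{ for all }x\in\operatorname{dom}(p)\}\in N.$$
The definition of $U$ refers to the forcing relation only through $\Phi$. It can thus be carried out in $N$ from $A$, $Z$, and $g$, so $U\in N$.

Finally, the map $\tau\mapsto\tau^g$ belongs to $N$. It takes $\mathcal S_Z$, which is well-ordered by $\lhd$, onto the full power set of $P_\kappa(\lambda)$. Hence $N$ contains $\mathcal P(\lambda)$ and a well-ordering of $\mathcal P(\mu)$. The latter implies that $N$ satisfies the Axiom of Choice. □ Lemma 6

Theorem 1 follows from Lemmas 5 and 6. □ Theorem 1

## §3 The Proofs of Theorems 2 and 3

We need a form of the standard fact that a minimal supercompactness measure leaves no such measure in its ultrapower. We minimize over several critical points at once. This is what disposes of Menas' exception.

**Lemma 7.** *Suppose $\mu=\theta^+=2^\theta$. Let $X$ be a set of cardinals $\le\theta$, at least one of which is $\mu$ supercompact. Then there are $\delta\in X$ and an embedding $j:V\to M$ witnessing the $\mu$ supercompactness of $\delta$ so that no member of $X$ is $\mu$ supercompact in $M$.*

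**Proof of Lemma 7:** Choose $\delta\in X$ and a normal measure $W$ over $P_\delta(\mu)$ so that $j_W(\mu)$ is as small as possible. Let $j=j_W:V\to M$.

Suppose $\delta'\in X$ and $M\models$ "$W'$ is a normal measure over $P_{\delta'}(\mu)$". We have $|P_{\delta'}(\mu)|=\mu$ and $M^\mu\subseteq M$. Thus $W'$ is a normal measure in $V$, and $M$ contains every function from $P_{\delta'}(\mu)$ into $\mu$.

It follows that $M$ computes $j_{W'}(\mu)$ correctly, and that this ordinal has cardinality at most $2^\mu$ in $M$. Since $j(\delta)>\mu$ is inaccessible in $M$, we get $j_{W'}(\mu)<j(\delta)<j(\mu)$. This contradicts the choice of $W$. □ Lemma 7

**Proof of Theorem 2:** Let $\mu=\theta^+$, and let $V[G]$ be given by Theorem 1 with $\lambda=\mu$. By hypothesis, $\kappa$ is $\mu$ supercompact in $V[G]$.

Fix $\beta<\kappa$. Apply Lemma 7 in $V[G]$ to the set $X$ of cardinals in $(\beta,\kappa]$, obtaining $\delta$ and $j:V[G]\to M$. Since $M$ is closed under $\mu$ sequences, $L(\mathcal P(\mu))^{V[G]}\subseteq M$. Hence $\kappa$ is $\mu$ strongly compact in $M$.

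Let $\gamma$ be the least cardinal in $(\beta,\kappa]$ which is $\mu$ strongly compact in $M$. By the choice of $j$, $\gamma$ is not $\mu$ supercompact in $M$. Taking $\eta=\mu$, we see that $M$ satisfies the following:

> There are regular $\gamma<\eta$ in $(\beta,j(\delta))$ so that $\gamma$ is $\eta$ strongly compact, $\gamma$ is not $\eta$ supercompact, and no cardinal in $(\beta,\gamma)$ is $\eta$ strongly compact.

Since $j(\beta)=\beta$, elementarity gives such a pair in $(\beta,\delta)$ in $V[G]$. These properties of the pair are decided in $V_\kappa$, which is the same in $V$ and $V[G]$. They therefore hold in $V$. □ Theorem 2

**Proof of Theorem 3:** Forcing with $\mathrm{Add}(\kappa^+,1)$ preserves the hypothesis and does not change $V_{\kappa+1}$. We may thus assume that $2^\kappa=\kappa^+$.

Let $V[G]$ be the cardinal preserving extension given by Theorem 1 with $\theta=\kappa$ and $\lambda=\kappa^{+\kappa}$. Apply Lemma 7 in $V[G]$ with $X=\{\kappa\}$, obtaining $j:V[G]\to M$.

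In $M$, $\kappa$ is not $\kappa^+$ supercompact. Since $\mathcal P(\kappa^+)\subseteq M$, $\kappa$ is $\lambda$ strongly compact in $M$, and $(\kappa^{+\kappa})^M\le\lambda$.

Let $S$ be the set in Theorem 3. It is the same in $V$ and $V[G]$, and we have just shown that $\kappa\in j(S)$. Thus $S$ is stationary in $V[G]$, and hence in $V$. □ Theorem 3

## §4 Concluding Remarks

By [L], the hypotheses of Theorem 1 are consistent relative to a supercompact cardinal. It is therefore relatively consistent with ZFC that $V=L(\mathcal P(\kappa^+))$ and $\kappa$ is $\kappa^{+\kappa}$ strongly compact. This cannot be improved in any of the following three ways.

- $\mathcal P(\kappa^+)$ cannot be replaced by $\mathcal P(\kappa)$, since a measure over $\kappa$ would then belong to its own ultrapower.
- For the same reason, $\kappa$ cannot be $\kappa^+$ supercompact in such a model.
- $\kappa$ cannot be fully strongly compact in such a model. The model has the form $L[B]$ for a set $B$, and a theorem of Vopěnka and Hrbáček (see [Ka]) applies.

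Theorem 2 uses its hypothesis for only two extensions, namely those of $V_1$ by $P^1$ and by $P^1|Z$. Under GCH, both come from cofinality preserving forcing of size $\theta^{++}$. The proof of Theorem 3 uses only forcing which adds no $\kappa$ sequences. By [A2], its conclusion can fail if indestructibility is assumed only for forcing which adds no $\kappa^+$ sequences.

By [A1], level by level equivalence is compatible with a supercompact cardinal whose *strong compactness* is indestructible. Our argument shows that little can be added to this. Suppose that after any $\kappa$-directed closed forcing, $\kappa$ is strongly compact and $V_\kappa\prec_{\Sigma_2}V$. Take $V[G]$ from Theorem 1 with $\theta=\kappa$ and $\lambda=\kappa^+$.

- If some $\delta\le\kappa$ is $\kappa^+$ supercompact in $V[G]$, the proof of Theorem 2 applies with $\beta=\omega$.
- If not, the least $\kappa^+$ strongly compact cardinal of $V[G]$ violates level by level equivalence, and this $\Sigma_2$ fact reflects below $\kappa$.

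In either case, level by level equivalence fails in $V$.

Finally, these results separate strong compactness from supercompactness within a given universe. They do not separate the two notions in consistency strength, since $U$ is computed from a name for a measure that we assumed to exist. Whether a strongly compact cardinal is equiconsistent with a supercompact cardinal is not settled here.
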